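\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{propr}[prop]{Property}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}

\title{A direct proof of the persistence of normally expanded\\ submanifolds with corners\\[4pt]
{\large Une preuve directe de la persistance des sous-vari\'et\'es \`a coins normalement dilat\'ees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.~Berger proved that a normally expanded submanifold with corners persists, in class $C^s$, as an $a$-regular stratification. We give a short, self-contained proof which uses no invariant lamination. A single graph transform is iterated on the whole manifold with corners, after slowing down the dynamics of the parameter near each stratum. The resulting homeomorphism is moreover of class $C^s$ up to the corners.
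\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous red\'emontrons le th\'eor\`eme de persistance de P.~Berger \`a l'aide d'une seule transformation de graphe, sans lamination invariante. L'hom\'eomorphisme obtenu est de classe $C^s$ jusqu'aux coins.
\end{abstract}

\section*{Introduction}

Fix an integer $s\ge1$, a smooth manifold $M$, and a $C^s$ \emph{submanifold with corners} $N\subset M$ of dimension $d$. Thus $N$ is locally carried by $C^s$ charts of $M$ onto open subsets of $\R_+^d\times\{0\}$. The points with exactly $k$ nonzero coordinates form a submanifold $X_k$ of dimension $k$.

The family $\Sigma=(X_k)_k$ is a \emph{stratification}: a partition into submanifolds, the strata, such that a stratum meeting the closure of another one lies in that closure and has smaller dimension. A stratification is \emph{$a$-regular} if, whenever points $x_n$ of a stratum $X$ tend to a point $x$ of a stratum $Y$, every limit of the spaces $T_{x_n}X$ contains $T_xY$.

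An \emph{endomorphism} is any $C^s$ map $f:M\to M$; it need not be invertible, even locally. It \emph{preserves} $\Sigma$ if $f(X_k)\subset X_k$ for all $k$. Its differential then induces maps
\[D^\perp_xf:\ T_xM/T_xX_k\longrightarrow T_{f(x)}M/T_{f(x)}X_k,\qquad x\in X_k .\]
We say that $f$ \emph{$s$-normally expands} $\Sigma$ if for each $k$ there are a Riemannian metric, a number $\lambda>1$ and a continuous function $C>0$ on $X_k$ such that\footnote{This is the definition of \cite{Ber13}. The first arXiv version of \cite{Ber11} misprints $\lambda<1$, and $T_xN^\perp$ for the normal space of the stratum.}
\[|D_x^\perp f^n(u)|\ \ge\ C(x)\,\lambda^n\max\big(1,\|D_xf^n|_{T_xX_k}\|\big)^s\,|u|\]
for all $x\in X_k$, $u\in T_xM/T_xX_k$ and $n\ge1$.

We prove the following result. Assertions 1--3 are the main theorem of Berger's paper \cite{Ber11}. Assertion 4 is a by-product of our method.

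\begin{thm}\label{main}
Let $f$ be a $C^s$ endomorphism which preserves and $s$-normally expands $\Sigma$. Let $N'$ be a relatively compact open subset of $N$ with $f(\ov{N'})\subset N'$. Then the $a$-regular stratification $(X_k\cap N')_k$ is $C^s$-persistent. Precisely, for every endomorphism $f'$ close enough to $f$ in the compact-open $C^s$ topology, there is a map $h:N'\to M$ such that:
\begin{enumerate}
\item $h$ is a homeomorphism onto its image, and a $C^s$ embedding on each $X_k\cap N'$;
\item the submanifolds $h(X_k\cap N')$ form an $a$-regular stratification preserved by $f'$;
\item $h$ is as close to the inclusion as was prescribed in advance, both uniformly on $N'$ and in the compact-open $C^s$ topology of each $X_k\cap N'$;
\item $h$ is of class $C^s$ on the manifold with corners $N'$.
\end{enumerate}
\end{thm}

\begin{rem}
If $N$ is compact, one can take $N'=N$.
\end{rem}

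\begin{rem}
The differential of $h$ may vanish in directions transverse to a stratum. So assertion 4 does not make $h(N')$ a submanifold with corners, and an example in \cite{Ber11} shows that it need not be one.
\end{rem}

For closed submanifolds, persistence is classically obtained by Hadamard's graph transform \cite{Fen,HPS}; see \cite{BB} for a short proof. The method requires the normal expansion to dominate the tangential dynamics. Corners obstruct this, since a direction of $N$ transverse to a stratum is both normal and tangential. The only earlier proof of 1--3 that we know is Berger's. It first builds a \emph{trellis}, a system of mutually compatible invariant laminations around the strata \cite{Ber11}, and then applies the general persistence theorem of the memoir \cite{Ber13}.

We need neither step. The theorem asks for a solution of $f'\circ h=h\circ g$, but leaves the map $g$ free. We take a map $g$ which repels from each stratum \emph{much more slowly} than $f$ does. This restores domination, and one graph transform converges on all of $N'$. The slow-downs attached to different strata have disjoint supports, so there is no compatibility to arrange.

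Several ingredients are borrowed. The use of one scale per stratum, each small with respect to the previous ones, comes from \cite{Ber11}. Patching local inverses by a partition of unity is in the spirit of Robbin \cite{Rob}. The adapted metrics are a variant of Gourmelon's \cite{Gou}, and the convergence of derivatives is a form of the fibre contraction argument of Hirsch and Pugh \cite{HP}. For other purposes, Katok \cite{Kat} slowed down a map near hyperbolic points, and Ohmoto and Shiota \cite{OS} flattened a parametrization along strata to make it $C^1$. No result of these papers is used below.

Section 1 defines the graph transform. Section 2 illustrates the slow-down at a boundary point, and is not needed afterwards. Section 3 proves the theorem.

\section{Graph transform on a stratification}\label{s1}

Embed $M$ in some $\R^m$, let $\pi$ be the nearest point retraction onto $M$, and identify an endomorphism $f'$ with $f'\circ\pi$. Let $\iota$ be the inclusion of $N$. Fix a relatively compact open subset $U\supset\ov{N'}$ of $N$ with $f(\ov U)\subset N'$. We write $\|f'-f\|$ for the $C^s$ distance on a fixed compact neighbourhood of $\ov U$ in $M$. The letter $C$ denotes constants which may change from line to line.

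Around a point of $X_k$ we use coordinates $(y,t)\in\R^k\times\R_+^{d-k}$ on $N$. A map between subsets of $N$ is \emph{stratified} if it sends every point into its own stratum. Put
\[T\Sigma:=\bigcup_k TX_k\subset TN,\]
with the induced topology. This set contains the vectors $\partial/\partial y_i$ at all points of a chart. The vectors of a \emph{compact} subset of $T\Sigma$ become tangent to $X_k$ as their base points tend to a point of $X_k$.

In this section we are given three objects, to be chosen in Section \ref{s3}:
\begin{itemize}
\item a continuous Euclidean metric on $TM|_N$;
\item a set $K\subset\ov U$ which meets each stratum in a compact set;
\item a continuous function $a$ on $K$ with $a>\|(D^\perp f)^{-1}\|$.
\end{itemize}
We extend the metric to norms $|\cdot|_x$ on $\R^m$ by taking the orthogonal sum with the standard normal space of $T_xM$. For a map $u:U\to\R^m$ and $v\in T_xN$, the vectors $v$, $u(x)$ and $Du(v)$ are measured with $|\cdot|_x$. Fix $0<\eta<1/3$ such that $\|(D^\perp f)^{-1}\|<(1-3\eta)a$ on $K$.

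Given $h$ near $\iota$, we want to move $x$ in $M$, and $f(x)$ within its stratum, until the image of the first point by $f'$ equals the image of the second by $h$. Both moves will depend on a parameter $w\in\R^m$, measured with $|\cdot|_{f(x)}$.

Let $\nu(x)$ be the standard orthogonal projection of $\R^m$ onto $(T_{f(x)}M)^\perp$. Let $p\in\ov U\cap X_k$. As $D_p^\perp f$ is invertible, there is a unique $S_pw\in T_pM$ orthogonal to $T_pX_k$ such that
\[P_pw:=D_pf(S_pw)+\nu(p)w-w\ \in\ T_{f(p)}X_k ,\]
and $\|S_p\|\le\|(D_p^\perp f)^{-1}\|$. In coordinates around $f(p)$, put $\phi_p^w(y,t)=(y+\zeta(y,t)P_pw,\,t)$, where $\zeta$ is a cutoff function equal to $1$ at $f(p)$. For small $w$ this extends by the identity to a stratified map of $N$. The linear map
\[J_p(x):=D_xf\circ D_x\pi\circ S_p-\partial_w\phi_p^w(f(x))|_{w=0}+\nu(x)\]
is continuous in $x$ and equals $\id$ at $x=p$. So $p$ has a neighbourhood on which $\|J_p(x)-\id\|<\eta$, and on which $\|D_x\pi\circ S_p\|<(1-3\eta)a(x)$ whenever $x\in K$. Cover $\ov U$ by such neighbourhoods of points $p_1,\dots,p_l$, take a subordinate $C^s$ partition of unity $(\chi_i)$, and set
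\[Z(x,w):=\pi\Big(x+\sum_i\chi_i(x)S_{p_i}w\Big),\qquad
f_w(x):=\phi_{p_1}^{\chi_1(x)w}\circ\dots\circ\phi_{p_l}^{\chi_l(x)w}(f(x)).\]
These maps are $C^s$ in $(x,w)$, each $f_w$ is stratified, and $f_0=f$. Extend $a$ continuously to $\ov U$ so that $\|\partial_wZ(x,0)\|<(1-3\eta)a(x)$ everywhere. The equation to be solved is
\begin{equation}\label{E}
E(x,w):=f'(Z(x,w))-h(f_w(x))+\nu(x)w=0 .
\end{equation}

For $(f',h)=(f,\iota)$ we have $E(x,0)=0$, and $\partial_wE(x,0)=\sum\chi_i(x)J_{p_i}(x)$ is within $\eta$ of $\id$. Hence the map
\[\Theta(x,w):=\big(Z(x,w),\,f_w(x),\,\nu(x)w\big)\]
has injective differential along $\ov U\times\{0\}$: a vector $(v,\dot w)$ of the kernel satisfies $\partial_wE(\dot w)=0$, so $\dot w=0$, and then $v=0$. Also, $\Theta$ is injective on this compact set. Therefore every small enough closed ball $B$ about $0\in\R^m$ has the following properties on $\ov U\times B$:
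\begin{itemize}
\item $\Theta$ is an injective immersion, and $f_w(x)\in N'$;
\item $\|\partial_wZ\|\le(1-3\eta)a$ and $|\cdot|_{f(x)}\le(1+\eta)|\cdot|_{f_w(x)}$;
\item $\|\partial_wE-\id\|\le\eta$ when $(f',h)=(f,\iota)$.
\end{itemize}
The vectors $\partial_wf_w(x)\dot w$, for $(x,w)\in\ov U\times B$ and $|\dot w|\le1$, form a compact set $Q_*\subset T\Sigma$. Given $\eps_*>0$, we call a $C^s$ map $h=\iota+u:U\to M$ \emph{admissible} if $|u|\le\eps_*$ on $U$ and $|Du|\le\eps_*$ on $Q_*$.

\begin{prop}\label{graph}
Let $B$, and then $\eps_*$, be small enough. If $\|f'-f\|\le\eps_*$ and $h=\iota+u$ is admissible, then \eqref{E} has a unique solution $w(x)\in B$ for each $x\in U$. The maps $w$, $\Gamma h(x):=Z(x,w(x))$ and $G(x):=f_{w(x)}(x)$ are $C^s$, and
\begin{equation}\label{inv}
f'\circ\Gamma h=h\circ G,\qquad \nu(x)w(x)=0 .
\end{equation}
The operator $A:=\partial_wZ\circ(\partial_wE)^{-1}$, taken at $(x,w(x))$, has norm at most $a(x)$ from $|\cdot|_{G(x)}$ to $|\cdot|_x$. If tildes refer to a second such pair $(\tilde f,\tilde h)$, then
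\begin{equation}\label{C0}
|\Gamma h-\tilde\Gamma\tilde h|(x)\le a(x)\,|h-\tilde h|(G(x))+C\|f'-\tilde f\| ,
\end{equation}
and $|w-\tilde w|(x)$ is at most $C$ times the right side. Finally, for $v\in T_xN$,
\begin{equation}\label{C1}
|D(\Gamma h)(v)-v|\le a(x)\,|Du(Df_w(v))|+\omega\big(|u(G(x))|+\|f'-f\|\big)\,|v| .
\end{equation}
Here $Df_w$ is taken with $w$ frozen at the value $w(x)$, and $\omega$ is a bounded nondecreasing function, independent of $(f',h)$, which tends to $0$ at $0$.
\end{prop}

\begin{proof}
The derivative $\partial_wE$ involves $Du$ only through its values on $Q_*$. So for small $\eps_*$, the map $w\mapsto w-E(x,w)$ is $2\eta$-Lipschitz on $B$, and it moves $0$ by at most $C\eps_*$. It thus has a unique fixed point, interior to $B$, which is $C^s$ in $x$ by the implicit function theorem. By \eqref{E}, the points $f'(\Gamma h(x))$ and $h(G(x))$ of $M$ differ by a vector normal to $T_{f(x)}M$. Both are close to $f(x)$, so they coincide. This is \eqref{inv}.

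The bound on $A$ holds because $(1-3\eta)(1+\eta)\le1-2\eta$. The same inequality gives \eqref{C0}, since at $w=w(x)$ we have
\[(1-2\eta)|w-\tilde w(x)|\le|\tilde E(x,w)|=|\tilde E(x,w)-E(x,w)|.\]
For $(\tilde f,\tilde h)=(f,\iota)$ we have $\tilde w=0$ and $\tilde\Gamma\tilde h=\iota$. Hence $|w(x)|\le C(|u(G(x))|+\|f'-f\|)$.

Differentiating \eqref{E} gives $D(\Gamma h)=\partial_xZ-A\circ\partial_xE$, that is,
\[D(\Gamma h)-D\iota=A\circ Du\circ Df_w+\big[\partial_xZ-D\iota\big]-A\circ\big[Df'\circ\partial_xZ-Df_w+(D\nu)w\big].\]
Both brackets tend uniformly to $0$ with $|w|+\|f'-f\|$. This proves \eqref{C1}.
\end{proof}

\section{Normally expanded manifolds with boundary}

The simplest case of Theorem \ref{main} is the following.

\begin{coro}
Let $N$ be a compact $C^1$ submanifold with boundary, whose boundary and interior are preserved and $1$-normally expanded by $f$. Then every $f'$ which is $C^1$-close to $f$ preserves $h(\partial N)$ and $h(N\setminus\partial N)$, for some injective $C^1$ map $h:N\to M$ which is uniformly close to the inclusion and embeds both strata.
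\end{coro}

\subsection{Example of a slow parametrization}

The counterexample of \cite{Ber11} rests on a local model at a boundary point: $M=\mathbb C$, $N=\R_+$, $f(z)=2z$ and $f'(z)=2^{1+i\gamma}z$, with $\gamma\neq0$ small. The half-line becomes the spiral $h(t)=t^{1+i\gamma}$. This parametrization satisfies $f'(h(t))=h(2t)$ and is not differentiable at $0$.

Let the parameter move by $t\mapsto\mu t$ instead, with $\mu=2^{1/p}$. The same spiral is now given by $h(t)=t^{p(1+i\gamma)}$. This map is $C^s$ on $\R_+$ as soon as $\mu^s<2$, which is the usual domination condition. We shall make this change near every stratum.

\section{Normally expanded manifolds with corners}\label{s3}

\subsection{Preliminaries on manifolds with corners}

Let $p\in X_k$. The classes of the vectors $\partial/\partial t_i$ span $d-k$ lines of $T_pN/T_pX_k$, which we call the \emph{axes}. A stratified $C^1$ map sends a short open segment of the $t_i$ half-line to a connected subset of $X_{k+1}$, so its differential sends axes into axes. Hence the axes do not depend on the chart, and $D^\perp f$ maps those at $p$ bijectively onto those at $f(p)$.

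For $x$ near $p$, regard $t(x)$ as the vector $\sum t_i(x)\,\partial/\partial t_i$ of $T_pN/T_pX_k$. If $F$ is stratified, then $t\circ F$ vanishes on $\{t=0\}$. So the mean value theorem gives
\begin{equation}\label{mv}
t(F(x))=D_p^\perp f\,(t(x))+o(|t(x)|)\qquad\text{as $x\to p$ and $F\to f$ in $C^1$.}
\end{equation}
Likewise, a change of chart modifies $t(x)$ by $o(|t(x)|)$.

\begin{propr}\label{filt}
There are open sets $U=U_0\supset\dots\supset U_{d+1}=\emptyset$ of $N$, a continuous metric on $TM|_N$, continuous functions $\rho_k\ge0$ on $N$, and numbers $r_k>0$, $\mu>1$, such that:
\begin{itemize}
\item[(a)] $\ov{U_k}$ meets no $X_j$ with $j<k$, and $f(\ov{U_k})\subset U_k$;
\item[(b)] on the compact set $K_k:=\ov{U_k}\cap X_k$, the axes are orthogonal and
\[\|(D^\perp f)^{-1}\|\cdot\max(1,\|Df|_{TX_k}\|)^s<1;\]
\item[(c)] the zero set of $\rho_k$ in $\ov{U_k}$ is $K_k$, and $\rho_k(x)=(1+o(1))|t(x)|_p$ as $x\to p\in K_k$;
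\item[(d)] $W_k:=U_k\setminus U_{k+1}$ equals $U_k\cap\{\rho_k\le r_k\}$, and $\rho_k\circ F\ge\mu\rho_k$ on $W_k$ for every stratified map $F$ which is $C^1$-close to $f$.
\end{itemize}
\end{propr}

\begin{proof}
Suppose that $U_k$ satisfies (a). Then $K_k$ is compact and $f(K_k)\subset K_k$.

We first obtain (b), which is trivial if $k=\dim M$. By a partition of unity, choose a metric over $K_k$ with orthogonal axes. Put $\alpha_n=\|(D^\perp f^n)^{-1}\|$ and $\beta_n=\max(1,\|Df^n|_{TX_k}\|)$. By normal expansion, $\alpha_\ell\beta_\ell^s<1$ on $K_k$ for some $\ell$. Let $\alpha=\gamma\alpha_\ell^{1/\ell}$ and $\beta=\gamma\beta_\ell^{1/\ell}$, with $\gamma>1$ so close to $1$ that $\alpha\beta^s<1$. Write $\alpha^{(n)}=\prod_{i<n}\alpha\circ f^i$, and similarly $\beta^{(n)}$. Cut an orbit segment into blocks of length $\ell$ in each of the $\ell$ possible ways, use submultiplicativity, and take the geometric mean. This gives $\alpha_n\le C\gamma^{-n}\alpha^{(n)}$ and $\beta_n\le C\gamma^{-n}\beta^{(n)}$. Choose $q$ with $C\gamma^{-q}\le1$, and take
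\[\sum_{n<q}\big(\alpha^{(n)}|D^\perp f^n(u)|\big)^2\qquad\text{and}\qquad\sum_{n<q}\big(|Df^n(v)|/\beta^{(n)}\big)^2\]
as the new squared norms on $TM/TX_k$ and $TX_k$. Shifting the index shows that now $\|(D^\perp f)^{-1}\|\le\alpha$ and $\|Df|_{TX_k}\|\le\beta$. The axes remain orthogonal, as $D^\perp f$ permutes them. A continuous complement of $TX_k$ turns these norms into a metric on $TM|_{K_k}$ satisfying (b).

Extend this metric continuously over $N$, and put $\rho_k(x)=\min(1,\inf_{z\in X_k}|x-z|_x)$. Linearizing a chart at $p$ gives (c). By (b), (c), \eqref{mv} and compactness, the inequality in (d) holds on $\ov{U_k}\cap\{\rho_k\le r\}$ for some $r>0$ and $\mu>1$. The function $\rho_k\circ f$ is positive on the compact set $\ov{U_k}\cap\{\rho_k\ge r\}$. Choose $r_k\le r$ smaller than its minimum there. Then $U_{k+1}:=U_k\cap\{\rho_k>r_k\}$ satisfies (a), and the induction continues. As $\rho_d=0$, we get $U_{d+1}=\emptyset$.

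Finally, keep the smallest $\mu$, and take a metric on $TM|_N$ which extends those built on the disjoint compact sets $K_k$.
\end{proof}

On $K:=\bigcup K_k$, choose continuous functions $a,b$ and a constant $\theta$ such that
\[a>\|(D^\perp f)^{-1}\|,\qquad b>\max(1,\|Df|_{TX_k}\|),\qquad ab^s<\theta<1 .\]
We apply Section \ref{s1} to these data. Let $R_k\subset U_k$ be a compact neighbourhood of $f(\ov{U_k})$, and put
\[K'_k:=R_k\cap X_k,\qquad K':=\bigcup_kK'_k .\]
We take $B$ so small that each $f_w$ satisfies (d) and sends $\ov{U_k}$ into $R_k$.

Let $\Pi$ be a continuous field of matrices on $N$ which, along each $K_k$, is the orthogonal projection with kernel $TX_k$. For $v\in TN$ and $\Lambda\ge1$, set
\[\|v\|_\Lambda:=|v|+\Lambda|\Pi v| .\]
Let $x,x'\in K_k$, and let $L:T_xN\to T_{x'}N$ be a linear map sending $T_xX_k$ into $T_{x'}X_k$. Let $\beta$ bound the norms of its restriction to $T_xX_k$ and of the map it induces on $T_xN/T_xX_k$. Then $|Lv|\le\beta|v|+\|L\|\,|\Pi v|$ and $|\Pi Lv|\le\beta|\Pi v|$, so that
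\begin{equation}\label{tri}
\|L\|_\Lambda\le\beta+\|L\|/\Lambda .
\end{equation}

\subsection{Proof of the main result (Theorem \ref{main})}

The next property provides the slow-down. The maps $\sigma_k$ are given by an explicit formula, which we postpone to Section \ref{s33}.

\begin{propr}\label{slow}
After decreasing $B$ and $\mu>1$, there is $C_0>1$ such that, for each $k$ and each small $\delta_k>0$, some stratified $C^s$ diffeomorphism $\sigma_k$ of $N$ satisfies the following for all $w\in B$.
\begin{itemize}
\item[$S_1$.] It fixes $X_k$ pointwise, moves points by at most $C_0\delta_k$, and has compact support in
\[W_k^-:=U_k\cap\{\rho_k<C_0\delta_k\}\subset W_k.\]
\item[$S_2$.] $\|D\sigma_k\|\le C_0$, and $D\sigma_k(v)\to v_0$ as $\delta_k\to0$ and $v\to v_0\in TX_k$.
\item[$S_3$.] $\rho_k\circ f_w\circ\sigma_k\ge\mu\rho_k$ on $W_k$.
\item[$S_4$.] Near the \emph{core} $R_k\cap\{\rho_k\le\delta_k/C_0\}$, it agrees with a $C^s$ map $\bar\sigma_k$ independent of $\delta_k$. For $x\in K'_k$, the map $D_x(f_w\circ\bar\sigma_k)$ has norm at most $b(x)$ on $T_xX_k$ and on $T_xN/T_xX_k$.
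\end{itemize}
\end{propr}

We now fix $B$ and $\eps_*$. For small parameters $\delta_0\ge\dots\ge\delta_d>0$, put $\sigma:=\sigma_0\circ\dots\circ\sigma_d$. This map preserves each $W_k$ and equals $\sigma_k$ near it.

A \emph{path} is a sequence in $U$ with $x_{i+1}=f_{w_i}(\sigma(x_i))$ and $w_i\in B$. A path visits the sets $W_k$ in increasing order, and $\rho_k$ grows at least by the factor $\mu$ at each step within $W_k$. All its points in $W_k$, except perhaps the first, lie in $R_k$. If $V$ is a neighbourhood of $K'$, then $\rho_k$ has a positive lower bound on $R_k\setminus V$. So the time a path spends outside $V$ is bounded, and we obtain:

\begin{fact}\label{prod}
Let $\kappa\ge0$ be a bounded function on $U$ with $\kappa\le\theta$ near $K'$. Then along every path $\kappa(x_0)\cdots\kappa(x_{n-1})\le C\theta^n$, where $C$ depends only on $\kappa$.
\end{fact}

For $\|f'-f\|\le\delta_d$, define $h_n=\iota+u_n$ by
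\[h_0=\iota,\qquad h_{n+1}=(\Gamma h_n)\circ\sigma\quad\text{as long as $h_n$ is admissible.}\]
Let $w_n$ and $G_n$ be the maps attached to $h_n$ by Proposition \ref{graph}, and put $g_n=G_n\circ\sigma$. Then
\begin{equation}\label{conj}
f'\circ h_{n+1}=h_n\circ g_n ,
\end{equation}
and successive images of a point under maps $g_n$ form a path.

We shall apply Proposition \ref{graph} at the point $\sigma(x)$. Multiply $a$ by a constant slightly larger than $1$, keeping $ab^s<\theta$ on $K$. For small $\delta_0$, its estimates then hold with $a(x)$ and $|\cdot|_x$ in place of $a(\sigma(x))$ and $|\cdot|_{\sigma(x)}$.

\subsubsection{A sufficient condition for persistence}

We show here that the theorem follows from one a priori estimate.

\begin{itemize}
\item[$(P)$] \emph{For every compact set $Q\subset T\Sigma|_U$ and every $\eps>0$, there are parameters $\eps\ge\delta_0\ge\dots\ge\delta_d>0$ with the following property. If $\|f'-f\|\le\delta_d$ and $h_n$ is defined, then $|u_n|\le\eps$ on $U$ and $|Du_n|\le\eps$ on $Q$.}
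\end{itemize}

Cover each $K'_k$ by the interiors of finitely many compact coordinate boxes in $U$, centred on $X_k$. Let $Q$ consist of $Q_*$ and of the vectors $\partial/\partial y_i$ over these boxes. Apply $(P)$ with a small $\eps\le\eps_*$. By induction, all the $h_n$ are defined and admissible. In this subsection, constants $C$ may depend on the $\delta_k$, but not on $n$ or $f'$.

\paragraph{i. Convergence.}
By \eqref{C0} and Fact \ref{prod} with $\kappa=a$, we have $|h_{n+1}-h_n|\le C\theta^n$, and $h_n$ depends on $f'$ in a uniformly Lipschitz way for the $C^0$ norm. The same holds for $w_n$. So $h_n,w_n,g_n$ converge uniformly to maps $h,w,g$, continuous in $(x,f')$. The map $g$ is stratified, $g(U)\subset N'$, its orbits are paths, and
\[f'\circ h=h\circ g,\qquad |h-\iota|\le\eps .\]

\paragraph{ii. Domination.}
By $S_4$ and \eqref{tri}, for large $\Lambda$ we have $a\|D(f_w\circ\sigma)\|_\Lambda<\theta$ on $K'$, hence near $K'$, for all $w\in B$. Iterating \eqref{C1} and using Fact \ref{prod}, we see that the $Dh_n$ are uniformly bounded. By \eqref{E}, so are the $Dw_n$ and the $Dg_n$.

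Let $L$ be a limit of maps $D_{x'}g_n$, where $x'\to x\in K'_k$ while $n$ and $f'$ vary arbitrarily. After extraction, $w_n(\sigma(x'))$ tends to some $w\in B$. The difference $L-D_x(f_w\circ\sigma)$ takes its values in the image of $\partial_wf_w(x)$, hence in $TX_k$. So $L$ preserves $TX_k$, and has norm at most $b(x)$ on the quotient.

By the choice of $Q$, the limits of $D_{x'}h_{n+1}$ and $D_{g_n(x')}h_n$ are $O(\eps)$-close to the inclusion on $TX_k$. Also $w=O(\eps)$. Differentiating \eqref{conj}, we find that $L-D_xf$ tends to $0$ on $T_xX_k$ as $\eps\to0$, uniformly in all the other data. We take $\eps$ so small that $\|L|_{T_xX_k}\|\le b(x)$. By \eqref{tri} and compactness, for large $\Lambda$ the function
\[\kappa(x):=\sup_{n,f'}\ a(x)\max(1,\|D_xg_n\|_\Lambda)^s\]
satisfies the hypotheses of Fact \ref{prod}.

\paragraph{iii. Regularity.}
We compute derivatives in a finite atlas covering $\ov U$, and measure their arguments with $\|\cdot\|_\Lambda$. A change of chart alters $D^jh_n$ only by terms involving derivatives of $h_n$ of lower order. For $2\le j\le s$, differentiating $j$ times the identity $E(\sigma(x),w_n(\sigma(x)))=0$ gives
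\begin{equation}\label{Cj}
D^j_xh_{n+1}=A\circ D^j_{g_n(x)}h_n\,(D_xg_n,\dots,D_xg_n)+\mathcal R_j .
\end{equation}
Here $\mathcal R_j$ is a polynomial in $(\partial_wE)^{-1}$, in the derivatives of $h_n$ of order less than $j$, and in those of $f'$, $Z$, $f_w$, $\nu$, $\iota$, $\sigma$ of order at most $j$. The first term has norm at most $\kappa(x)\|D^j_{g_n(x)}h_n\|$. By induction on $j$ and Fact \ref{prod}, the $D^jh_n$ are uniformly bounded.

Fix $f'$. Consider the maps $D^j_{x'}h_n$ built from an endomorphism $f''$, and let $O_j(x)$ be the diameter of their set of cluster values as $(n,x',f'')\to(\infty,x,f')$. The function $O_j$ is bounded, and $O_0=0$ by step i. Suppose that $O_i=0$ for all $i<j$. We claim that
\begin{equation}\label{osc}
O_j(x)\le\kappa(x)\,O_j(g(x)).
\end{equation}
For $j\ge2$ this follows from \eqref{Cj}, because $A$, $Dg_n$ and $\mathcal R_j$ converge. For $j=1$, let $(H_1,H_0,L,\ell)$ and $(\tilde H_1,\tilde H_0,\tilde L,\tilde\ell)$ be two cluster values of
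\[\big(D_{x'}h_{n+1},\ D_{g_n(x')}h_n,\ D_{x'}g_n,\ D_{x'}(w_n\circ\sigma)\big).\]
Subtracting the two limits of the differentiated identity gives $\partial_wE\circ(\ell-\tilde\ell)=(H_0-\tilde H_0)\circ\tilde L$, where $\partial_wE$ is computed with $H_0$. Hence
\[H_1-\tilde H_1=\partial_wZ\circ(\ell-\tilde\ell)=A\circ(H_0-\tilde H_0)\circ\tilde L,\]
which proves the claim.

Iterating \eqref{osc} gives $O_j=0$, by Fact \ref{prod}. So the derivatives of order at most $s$ converge locally uniformly, and their limits are continuous in $(x,f')$. Thus $h$, $w$ and $g$ are $C^s$ on $U$, and $h$ depends continuously on $f'$ in the compact-open $C^s$ topology. This proves assertion 4.

\paragraph{iv. Closeness to the inclusion.}
An orbit of $f$ or of $g$ in $X_k\cap U$ cannot stay in a set $W_j$ with $j<k$, since $\rho_j$ would grow without bound. So it enters $U_k$, and remains in $K'_k$ from the next step on.

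Let $\Omega_k\subset X_k\cap U$ be a compact neighbourhood, in $X_k$, of $K'_k$ and of the compact set prescribed in assertion 3. Some iterate of $f$ sends $\Omega_k$ into $K'_k$. After adding finitely many images, we may therefore assume $f(\Omega_k)\subset\Omega_k$. These sets do not depend on $\eps$. If $\eps$ was taken small enough, $S_1$ shows that $\sigma$ fixes them pointwise.

Suppose $f'=f$. If $h_n=\iota$ on $\Omega_k$, then $w=0$ solves \eqref{E} there, so $h_{n+1}=\iota$ on $\Omega_k$. Hence $h=\iota$ on $\Omega_k$. Assertion 3 follows by continuity in $f'$. Moreover, for $f'$ close enough to $f$, the map $h$ is injective on $K'$, and $Dh$ is injective on $T_xX_k$ for all $x\in K'_k$.

\paragraph{v. Injectivity and $a$-regularity.}
We have $(h(x),g(x),0)=\Theta(\sigma(x),w(\sigma(x)))$. So the pair $(h,g)$ is an injective immersion of $U$.

Suppose that $h(x)=h(x')$. Then $h(g^n(x))=h(g^n(x'))$ for all $n$. For large $n$ both points lie in $K'$, so $g^n(x)=g^n(x')$. Going backwards with the injectivity of $(h,g)$, we get $x=x'$. In the same way, if $v\in T\Sigma$ and $Dh(v)=0$, then $Dh(Dg^n(v))=0$ for all $n$. So $Dg^n(v)=0$ for large $n$, and going backwards gives $v=0$. As $\ov{N'}$ is a compact subset of $U$, assertion 1 follows.

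The submanifolds $h(X_k\cap N')$ form a stratification because $h$ is a homeomorphism. They are preserved by $f'$ because $f'\circ h=h\circ g$. Finally, let $h(x_n)\to h(x)$, with $x_n\in X_l\cap N'$ and $x\in X_k\cap N'$. Then $x_n\to x$. In coordinates around $x$, the vectors $D_{x_n}h(\partial/\partial y_i)$ are tangent to $h(X_l\cap N')$. Since $h$ is $C^1$, they converge to a basis of the tangent space of $h(X_k\cap N')$ at $h(x)$. This proves assertion 2.

\subsubsection{Verification of the sufficient condition}

We now prove $(P)$. In this subsection, constants $C$ do not depend on the $\delta_k$.

Put $W_k^+:=W_k\setminus W_k^-$. By $S_3$, a path visits the sets
\[W_0^-,\ W_0^+,\ W_1^-,\ W_1^+,\ \dots,\ W_d^-=U_d\]
in this order, possibly skipping some of them. Near $W_k^+$, the map $\sigma$ is the identity.

\paragraph{i. The $C^0$ estimate.}
By \eqref{C0} with $(\tilde f,\tilde h)=(f,\iota)$,
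\[|u_{n+1}(x)|\le a(x)|u_n(g_n(x))|+|\sigma(x)-x|+C\delta_d .\]
Summing along a path with $S_1$ and Fact \ref{prod}, we get
\begin{equation}\label{size}
|u_n|\le C\delta_k\ \text{ on }U_k,\qquad |u_n|\le C\delta_{k+1}\ \text{ on }W_k^+ .
\end{equation}
In particular $|u_n|\le\eps$ if $\delta_0$ is small.

\paragraph{ii. Reduction to a sum along paths.}
A \emph{weighted path} is a sequence of vectors $v_i\in T_{x_i}N$, over a path $x_{i+1}=f_{w_i}(\sigma(x_i))$, such that
\[v_{i+1}=a(x_i)\,D(f_{w_i}\circ\sigma)(v_i).\]
Given $n$ and $v_0\in Q$, take the weighted path with $w_i=w_{n-1-i}(\sigma(x_i))$, so that $x_{i+1}=g_{n-1-i}(x_i)$. Apply \eqref{C1} to $D\sigma(v_i)$ and use \eqref{size}. This gives $|Du_{n-i}(v_i)|\le|Du_{n-i-1}(v_{i+1})|+e(v_i)$, where
\[e(v):=\begin{cases}|D\sigma_k(v)-v|+C\omega(C\delta_k)|v|&\text{over }W_k^-,\\[2pt]
C\omega(C\delta_{k+1})|v|&\text{over }W_k^+.\end{cases}\]
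As $u_0=0$, we obtain $|Du_n(v_0)|\le\sum_ie(v_i)$.

It now suffices to choose the $\delta_k$ so that, for every weighted path starting in $Q$, each of the $2d+1$ sets listed above contributes at most $\eps':=\eps/(2d+1)$ to this sum. This problem involves neither $f'$ nor $h_n$.

\paragraph{iii. Crossing the slow region.}

\begin{fact}\label{cross}
Let $Q_k\subset T\Sigma$ be compact. There is $C_1$ such that, for $\delta_k$ small enough, every weighted path over $W_k^-$ with $v_0\in Q_k$ satisfies $|v_i|\le C_1\theta^i$ and $\sum_ie(v_i)\le\eps'$.
\end{fact}

\begin{proof}
Let $\delta_k\to0$, and let points of $W_k^-$ converge to a point $x$, necessarily in $K_k$. By $S_2$, every limit of $D\sigma_k$ at these points has norm at most $C_0$ and is the identity on $T_xX_k$. So every limit $L$ of $D(f_w\circ\sigma_k)$ preserves $TX_k$, and $\|L\|_\Lambda\le C$ by \eqref{tri}. If the points lie in the core, then $x\in K'_k$, and $S_4$ gives $\|L\|_\Lambda\le b(x)+C/\Lambda$.

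Fix a large $\Lambda$. By compactness, the following hold over $W_k^-$ for small $\delta_k$, with $C$ independent of $\Lambda$:
\begin{itemize}
\item $\|v_{i+1}\|_\Lambda\le C\|v_i\|_\Lambda$, and $\|v_{i+1}\|_\Lambda\le\theta\|v_i\|_\Lambda$ if $x_i$ is in the core;
\item $e(v)\le C|\Pi v|+|v|/\Lambda\le C\|v\|_\Lambda/\Lambda$;
\item $\Lambda|\Pi v_0|\le1$, because $Q_k$ is a compact subset of $T\Sigma$.
\end{itemize}
By $S_3$, at most $2+2\log C_0/\log\mu$ of the points $x_i$ lie outside the core. Hence $\|v_i\|_\Lambda\le C_1\theta^i$, where $C_1$ depends on $Q_k$ but not on $\Lambda$ or $\delta_k$. So $\sum e(v_i)\le CC_1/\Lambda$, which is at most $\eps'$ if $\Lambda$ was taken large enough.
\end{proof}

\paragraph{iv. Choice of the scales.}
We proceed by increasing induction on $k$. Suppose that $\delta_0,\dots,\delta_{k-1}$ are fixed. Suppose also that we have a compact set $Q_k\subset T\Sigma|_{\ov U}$ such that, whatever the remaining parameters are, the first vector over $U_k$ of any weighted path starting in $Q$ lies in $Q_k$. For $k=0$ we take $Q_0=Q$.

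Choose $\delta_k$ small enough for Fact \ref{cross}, and below the bound imposed at the previous step. Then $W_k^-$ contributes at most $\eps'$. If $k=d$, we are done.

Otherwise, index the weighted path from its first vector over $U_k$. By $S_3$, the time it spends over $W_k^+$ is bounded in terms of $\delta_k$. Each step multiplies its norm by at most $C$. So
\[|v_i|\le C_2\theta^i\]
up to and including the first vector over $U_{k+1}$, where $C_2$ depends only on $Q_k$ and $\delta_k$. The contribution of $W_k^+$ is thus at most $CC_2\,\omega(C\delta_{k+1})$. We require $\delta_{k+1}\le\delta_k$ to be so small that this is at most $\eps'$.

It remains to define $Q_{k+1}$. Let $Q_k^i$ be the set of vectors obtained from $Q_k$ by applying $i$ successive maps of the form $v\mapsto a(x)D_x(f_w\circ\sigma_k)(v)$, with $w\in B$. It is a continuous image of $Q_k\times B^i$, and it lies in $T\Sigma$ because the maps $f_w\circ\sigma_k$ are stratified. Put
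\[Q_{k+1}:=\{0_x:\ x\in\ov U\}\ \cup\ \bigcup_{i\ge0}\ \{v\in Q_k^i:\ |v|\le C_2\theta^i\}.\]
The sets in this union are compact and shrink to the zero section, so $Q_{k+1}$ is a compact subset of $T\Sigma$. It contains the first vector over $U_{k+1}$, and it does not depend on $\delta_{k+1},\dots,\delta_d$. This completes the induction, and proves $(P)$ and Theorem \ref{main}. \hfill$\square$

\subsection{Proof of Property \ref{slow}}\label{s33}

For $k=d$ we take $\sigma_d=\id$; then $S_4$ holds for small $B$ by the choice of $b$. Let $k<d$. For $x\in K_k$, let $\lambda_i(x)>1$ be the factor by which $D_x^\perp f$ stretches the axis $i$.

Cover $K'_k$ by finitely many small charts $Y_j\times[0,r)^{d-k}\subset U_k$, each equipped with constants $c_{ij}>0$ such that
\[1<e^{-c_{ij}}\lambda_i<b\qquad\text{on }Y_j\subset X_k .\]
Take $C^s$ functions $\chi_j\ge0$ on $X_k$, compactly supported in $Y_j$, whose sum is at most $1$ and equals $1$ on $K'_k$. For an axis $i$ at $x\in K_k$, put $c_i(x)=\sum_j\chi_j(x)c_{ij}$, where $c_{ij}$ is the constant which the chart $j$ attaches to that axis. By convexity,
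\begin{equation}\label{rates}
e^{-c_i}\lambda_i>1\ \text{ on }K_k,\qquad e^{-c_i}\lambda_i<b\ \text{ on }K'_k .
\end{equation}

Let $\zeta:\R^{d-k}\to[0,1]$ be smooth, equal to $1$ for $|t|\le1/2$ and to $0$ for $|t|\ge1$. Let $(\psi_j^\tau)_\tau$ be the flow of the vector field $\dot t_i=-c_{ij}\,\zeta(t)\,t_i$. In the chart $j$, consider the map
\begin{equation}\label{formula}
(y,t)\longmapsto\big(y,\ \delta_k\,\psi_j^{\chi_j(y)}(t/\delta_k)\big).
\end{equation}
For small $\delta_k$, it extends by the identity to a stratified $C^s$ diffeomorphism of $N$. We define $\sigma_k$ as the composition of these diffeomorphisms, in a fixed order.

Near $\operatorname{supp}\chi_j$, the functions $\rho_k$ and $|t|$ are comparable. This gives $S_1$. The second component of \eqref{formula} has derivative $O(1)$ in $t$ and $O(\delta_k)$ in $y$. This gives $S_2$ for each factor, hence for $\sigma_k$.

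The map \eqref{formula} multiplies $t_i$ by a number between $e^{-\chi_j(y)c_{ij}}$ and $1$. Recall that the axes are orthogonal and that a change of chart modifies $t$ by $o(|t|)$. So \eqref{mv} and Property \ref{filt}(c) give
\[\liminf\ \frac{\rho_k(f_w(\sigma_k(x)))}{\rho_k(x)}\ \ge\ \min_i\,e^{-c_i(p)}\lambda_i(p)\]
as $w\to0$, $\delta_k\to0$ and $x\notin X_k$ tends to $p\in K_k$. By \eqref{rates} and compactness, $S_3$ holds on a fixed neighbourhood of $K_k$, for some $\mu>1$ and all small $B$ and $\delta_k$. Outside this neighbourhood $\sigma_k=\id$ for small $\delta_k$, and Property \ref{filt}(d) applies.

For $|t|<\delta_k/2$, the map \eqref{formula} equals $(y,t)\mapsto\big(y,(e^{-\chi_j(y)c_{ij}}t_i)_i\big)$, which does not depend on $\delta_k$. Let $\bar\sigma_k$ be the composition of these maps near $K_k$. If $C_0$ is large, then $\sigma_k=\bar\sigma_k$ near the core. At $x\in K'_k$, the map $D_x(f\circ\bar\sigma_k)$ equals $D_xf$ on $T_xX_k$, and it stretches the axes by the factors $e^{-c_i}\lambda_i$. So both norms in $S_4$ are less than $b(x)$ for $w=0$, and hence for all $w$ in a small ball $B$. \hfill$\square$

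\section{Questions and remarks on the proof}

Berger observes at the end of \cite{Ber11} that his method also transports a trellis of laminations to the perturbed stratification. We construct no trellis, so we recover neither this complement nor the general theorem of \cite{Ber13}, whose strata may be laminations. What we gain, besides brevity, is differentiability of $h$ in all directions, which makes $a$-regularity immediate.

\paragraph{Question.}
The axes serve only to construct the maps $\sigma_k$. Consider a stratified set locally modelled on the product of $\R^k$ with a cone which is not an orthant. When does a slow-down as in Property \ref{slow} exist? An answer could bear on the question about orbifolds raised in \cite{Ber11}.

\end{document}
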